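\documentclass[aps,prl,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\aver}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{A Uniform Error Bound\\ for the Circuit Theory of Andreev Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circuit theory of Andreev conductance is compared with the exact
conductances of a network of random scattering matrices, at finite numbers of
modes. The network may have any geometry and any normal and superconducting
electrodes. Its $k$th junction is drawn from the circular orthogonal ensemble
of size $N_k$. The mean absolute deviation of the electrical or heat
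conductance from its circuit-theory value is proved to be at most
$16\sum_k\ln(1+N_k/5)$ conductance quanta, for all $N_k$, barriers, phases and
fluxes. This is optimal up to the constant and the logarithm, and the logarithm
is absent when a fixed circuit is made wider. Bounds of the same form are
obtained at arbitrary temperature and voltage.
\end{abstract}

\pacs{74.45.+c, 74.50.+r, 73.23.-b}
\maketitle

Nazarov's circuit theory \cite{Nazarov} reduces the proximity effect in a
normal-metal--superconductor (N-S) structure to conservation laws at finitely
many nodes. Argaman \cite{Argaman} obtained it from a network of random
scattering matrices by summing planar diagrams, and added the heat conductance.
That derivation keeps the leading order in the numbers of modes, at vanishing
temperature and voltage. The leading order has since been extended to finite
energies \cite{Novel,Engl}, counting statistics \cite{Belzig} and
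multi-terminal connectors \cite{Block}. The closest work to ours is that of
Campagnano and Nazarov \cite{CN}, who found the next order (weak localization
and conductance fluctuations) for general circuits; see also Ref.~\cite{KB}.
These are terms of a formal expansion with no estimate of the remainder. They
do not tell us how many modes suffice, or whether that number diverges when a
barrier becomes opaque or a minigap closes. Rigorous limit laws are available
for a single normal quantum dot \cite{EKN}. Here we bound the whole remainder,
fluctuations included, by an explicit function of the junction sizes alone. The
argument uses no expansion and no small parameter.

We take the model of Ref.~\cite{Argaman}. Junction $k=1,\dots,K$ has $N_k\ge1$
modes, and scatters electrons by $S_k$ and holes by $S_k^*=S_k^{-1}$. The $S_k$
are independent members of the circular orthogonal ensemble (COE), and
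$S=\bigoplus_k\diag(S_k,S_k^*)$. Leads, barriers, Aharonov-Bohm phases and
Andreev reflections are collected in one non-random matrix $\cM$. It maps the
waves leaving the normal electrodes (first block) and the junctions (second
block) to the waves arriving at them. This matrix, and the scattering matrix
$s$ between the normal electrodes, are
\begin{equation}\label{model}
\cM=\begin{pmatrix}a&b\\c&M\end{pmatrix},\qquad s=a+bS(1-MS)^{-1}c .
\end{equation}
The main estimate uses two properties of $\cM$. It is a contraction, and at the
Fermi level it is \emph{quaternionic}: each $2\times2$ electron-hole block has
the form
$\left(\begin{smallmatrix}\alpha&\beta\\-\beta^*&\alpha^*\end{smallmatrix}\right)$.
We multiply $\cM$ by a factor $r<1$, the usual regularization by weak
absorption, and remove this factor later. We write $\|x\|$ for the operator
norm, $\|x\|_2^2=\tr x^\dagger x$, and $\re x=(x+x^\dagger)/2$.

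Transport is described by the traces
\begin{equation}\label{traces}
\cT_j(X,Y)=\tr\,(XsYs^\dagger)^j ,\qquad \|X\|,\|Y\|\le1 ,
\end{equation}
with non-random $X$ and $Y$. Let $P_l$ project on the normal electrode $l$, and
let $\eta=1$ for electrons and $-1$ for holes. The elements of the conductance
matrices are $g_{lm}=\frac12[\tr XY-\cT_1(X,Y)]$. For the electrical
conductance, in units of $2e^2/h$, one takes $X=\eta P_l$ and $Y=\eta P_m$. For
the heat conductance, in units of $2\pi^2k_B^2T/3h$, one takes $X=P_l$ and
$Y=P_m$.

To state the circuit theory, call $\bigoplus_k1_{N_k}\otimes x_k$ a
\emph{junction matrix}. It is even or odd if it commutes or anticommutes with
$\eta$. Let $\cE$ be the orthogonal projection on junction matrices, which
averages the mode-diagonal elements over each junction. The self-energy
$\Sigma$ is an odd junction matrix obeying
\begin{equation}\label{circuit}
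[\cE G]_{\rm odd}=\Sigma(1-\Sigma^2)^{-1},\qquad G=(1-M\Sigma)^{-1}M .
\end{equation}
With $\cG=[1-\cM(0\oplus\Sigma)]^{-1}\cM$, the occupations form an even
junction matrix $v$, which determines the circuit value $\cT_1^c$:
\begin{align}
[\cE\,\cG(Y\oplus v)\cG^\dagger]_{\rm even}
&=(1-\Sigma^2)^{-1}(v+\Sigma v\Sigma^\dagger)(1-\Sigma^{\dagger2})^{-1},
\label{kinetic}\\
\cT_1^c&=\tr\,(X\oplus0)\,\cG(Y\oplus v)\cG^\dagger .\label{value}
\end{align}
At the Fermi level
$\Sigma_k=\left(\begin{smallmatrix}0&if_k^*\\if_k&0\end{smallmatrix}\right)$,
where $f_k$ is the Andreev amplitude. Equation~(\ref{circuit}) is then the
conservation of spectral current of Ref.~\cite{Argaman}, and
Eq.~(\ref{kinetic}) is the equation $(\Gamma^{-1}-t)v=0$ found there. The
values $\cT_j^c$ for $j>1$ are defined in Eq.~(\ref{Phi}) below.

Our main result is that \emph{for every quaternionic $\cM$ with $\|\cM\|<1$,
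all $N_k$ and all $j\ge1$,}
\begin{equation}\label{main}
\aver{\,|\cT_j-\cT_j^c|\,}\le j\,\cB,\qquad
\cB=\ln(2\cD_4)\le32\sum_{k=1}^K\ln\Bigl(1+\frac{N_k}5\Bigr).
\end{equation}
In particular $\aver{|g_{lm}-g^c_{lm}|}\le\cB/2$. The constant is a moment of
closed junctions, known from the Selberg integral \cite{KS}:
\begin{equation}\label{Dp}
\cD_p=\prod_k\aver{|\det(1+S_k)|^{2p}}
=\prod_k\prod_{i=1}^p\prod_{l=0}^{2p-1}\Bigl(1+\frac{N_k}{2i+l}\Bigr).
\end{equation}
For $p=4$ the 32 numbers $1/(2i+l)$ have a mean below $0.145$. Concavity of the
logarithm and $32\ln(1.2/1.145)>\ln2$ then give the second inequality in
Eq.~(\ref{main}).

The proof uses several copies of the circuit. We therefore give each mode $2p$
components, with $\eta=1$ on $p$ of them and $\eta=-1$ on the rest. The matrix
$S$ acts as $S_k$ on the former and as $S_k^*$ on the latter, and $M$ is now any
matrix with $\|M\|\le r<1$. It is also convenient to double the number of
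\emph{modes} in each junction, by setting $M^\sharp=M\oplus(-\eta M\eta)$. For
odd $\Sigma$ the corresponding propagator is $G^\sharp=G\oplus(-\eta G\eta)$,
so the left side of Eq.~(\ref{circuit}) is simply $\cE G^\sharp$.

We first show that \emph{Eq.~(\ref{circuit}) has exactly one odd solution with
$\|\Sigma\|<1$, and this solution is holomorphic in $M$.} The fixed-point
method is that of Ref.~\cite{HRS}. Given an odd $\Sigma$ in the open unit ball,
define $t$ and $m=\cE t$ by the linear equation
$t=M^\sharp[1+\Sigma(t-\cE t)]$, whose right side is a contraction in
$\|\cdot\|_2$. For any junction matrix $x$, orthogonality gives
\[
\|mx\|_2^2+\|(t-m)x\|_2^2=\|tx\|_2^2
\le r^2\bigl(\|x\|_2^2+\|(t-m)x\|_2^2\bigr),
\]
so $\|m\|\le r$. Also $t=G^\sharp(1-\Sigma m)$, whence
$\cE G^\sharp=m(1-\Sigma m)^{-1}$. Thus $m$ is odd, and Eq.~(\ref{circuit}) is
equivalent to $m(\Sigma)=\Sigma$. A holomorphic map of the open unit ball into
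a smaller concentric ball has a unique fixed point, which attracts every orbit
\cite{EH}. The iterates of $\Sigma=0$ are bounded and holomorphic in $M$, and
hence so is their limit. If $p=1$ and $M$ is quaternionic, all the iterates and
their limit are quaternionic.

The objects to be compared are the secular determinant and the circuit action,
\begin{equation}\label{ZF}
Z=\det(1-MS),\qquad F=\tr\ln(1-M\Sigma)-\tfrac12\tr\ln(1-\Sigma^2).
\end{equation}
Equation~(\ref{circuit}) says that $F$ is stationary under odd variations of
$\Sigma$, and we evaluate $F$ at its solution. We shall prove that
\begin{align}
\aver{\ln Z}&\ge F &&\text{for $p=1$ and quaternionic $M$},\label{lower}\\
|\aver Z|&\le\cD_p\,|e^F| &&\text{for every $p$ and every $M$}.\label{upper}
\end{align}
The constant in Eq.~(\ref{upper}) is sharp, as $M=r\to1$ shows. For one
junction with one mode, Eq.~(\ref{upper}) reduces to Mahler's bound on the
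middle coefficient of a polynomial \cite{Mahler}.

Both proofs use the Cayley transforms
\[
A=\frac{1-M}{1+M},\qquad U=\frac{1-\Sigma}{1+\Sigma},\qquad
iH\eta=\frac{1-S}{1+S}.
\]
Here $H$ is block diagonal and acts on the mode indices only, so it commutes
with junction matrices. We have $\re A>0$, $\re U>0$ and $U\eta^{-1}U=\eta$.
From $A+U=2(1+M)^{-1}(1-M\Sigma)(1+\Sigma)^{-1}$, the same identity with $S$ in
place of $\Sigma$, and $\det(1+\Sigma)=\det(1-\Sigma)$, one finds
\begin{equation}\label{ratio}
e^F=\frac{\det(A+U)}{\det(A+1)},\qquad
Ze^{-F}=\det(1+S)\,\frac{\det(A+iH\eta)}{\det(A+U)} .
\end{equation}
The first formula identifies $F$ with Nazarov's action \cite{action}. The
transform of $M^\sharp$ is $A^\sharp=A\oplus\eta A^{-1}\eta$, and
Eq.~(\ref{circuit}) becomes
\begin{equation}\label{R}
\cE R=\tfrac12U^{-1},\qquad
R=(A^\sharp+U)^{-1}=\tfrac12(1+\Sigma)\bigl[1+G^\sharp(1+\Sigma)\bigr].
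\end{equation}

Consider Eq.~(\ref{lower}). In this case each $U_k$ lies in SU(2), and
$U^{-1/2}\eta U^{-1/2}=\eta$. Equation~(\ref{ratio}) therefore gives
$Ze^{-F}=\det(1-\tilde MS)$, where $\tilde M$ is the Cayley transform of
$U^{-1/2}AU^{-1/2}$. The matrix $\tilde M$ is quaternionic, although it need not
be a contraction. Write $S_k=u_k\diag(w)\,u_k^T$, with $u_k$ a Haar unitary and
the $w_j$ independent uniform phase factors. This is a COE matrix, because
$u_k\diag(w)^{1/2}$ is again Haar distributed. Fix the $u_k$ and absorb them
in $\tilde M$, which stays quaternionic. Now switch on the $w_j$ one at a time
(compare the factorization of Ref.~\cite{BHNY}). Let $S^{(j)}$ contain the
first $j$ blocks $\diag(w_i,w_i^*)$ and zeros elsewhere, and let
$Z_j=\det(1-\tilde MS^{(j)})$, so that $Z_0=1$. If $Z_{j-1}\ne0$, then
\[
Z_j/Z_{j-1}=|1-\alpha w_j|^2+|\beta|^2 .
\]
Here $\alpha$ and $\beta$ form the $j$th diagonal quaternion of
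$(1-\tilde MS^{(j-1)})^{-1}\tilde M$, and do not depend on $w_j$. By Jensen's
formula the average of $\ln|1-\alpha w_j|^2$ over $w_j$ is non-negative. By
induction $Z_j>0$ almost surely and $\aver{\ln Z_j}\ge0$, which proves
Eq.~(\ref{lower}).

For Eq.~(\ref{upper}) we replace the ensemble average by an integral over
unitary junction matrices, and then bound the integrand. The first step is a
COE form of Zirnbauer's color-flavor transformation \cite{Zirnbauer}, which we
derive by the same dual-pair method. For one junction, take Grassmann variables
$\psi_{i\mu},\bar\psi_{i\mu}$ with $i\le N_k$ and $\mu\le2p$, normalized by
$\int e^{\bar\psi L\psi}=\det L$. Put $\Psi_i=(\psi_i,\bar\psi_i)$ and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$\bar\psi L\psi=\frac12\Psi^TJ(L\oplus L^T)\Psi$. Let
$\Omega(\Psi)=\prod_i\prod_{\mu\le p}\bar\psi_{i\mu}\psi_{i\mu}$. Then
\begin{equation}\label{CF}
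\aver{(\det S_k)^{-p}\,e^{\bar\psi S_k\psi}}
=\aver{|\det(1+S_k)|^{2p}}\int_{{\rm USp}(4p)}d\gamma\;\Omega(\gamma\Psi),
\end{equation}
where $d\gamma$ is the normalized Haar measure. Indeed, both sides are
invariant under USp$(4p)$, the left one because $S_k$ is symmetric. Both are
multiplied by $(\det u)^{2p}$ when $u\in{\rm U}(N_k)$ acts on the mode index,
the left one because the COE is invariant under $S_k\to u^TS_ku$. The Grassmann
polynomials with the latter property form one irreducible representation of
U$(4p)$, by skew Howe duality. An irreducible representation of U$(4p)$
contains at most one USp$(4p)$-invariant vector, up to scale \cite{GW}. Finally,
integration against $e^{\bar\psi\psi}$ gives the same non-zero number
$\aver{|\det(1+S_k)|^{2p}}$ on both sides, so they are equal.

Multiply Eq.~(\ref{CF}) over the junctions and integrate against
$e^{\bar\psi L\psi}$, where $L$ may couple different junctions. The left side
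becomes $\aver{\det(L+S_+)\prod_k(\det S_k)^{-p}}$, with
$S_+=\bigoplus_kS_k\otimes1_{2p}$. On the right, change variables to
$\gamma\Psi$. The factors $\Omega$ saturate half of the variables, and the
others give a Pfaffian whose square is $\det[1-P+(L\oplus L^T)P]$. Here
$P=\gamma^{-1}P_0\gamma$, and $P_0$ projects on $\mu>p$. Now set
$L=(B-1)^{-1}(B+1)$ and multiply by $\det(B-1)$. Since
$B+1+(B-1)S_+=(B+iH)(1+S_+)$, we obtain
\begin{equation}\label{dual}
\bigl|\aver{\det(1+S)\det(B+iH)}\bigr|
\le\cD_p\int dQ\;\bigl|\det(B\oplus B^T+Q)\bigr|^{1/2},
\end{equation}
which extends to all $B$ by continuity. The junction matrix $Q=2P-1$ is
Hermitian and unitary. Each $Q_k$ is uniformly distributed on
${\rm USp}(4p)/[{\rm USp}(2p)\times{\rm USp}(2p)]$, a compact manifold of
dimension $4p^2$.

The circuit solution $U$ need not be unitary, but it can be made so. The
congruence $(A,U,\eta)\to q^\dagger(A,U,\eta)q$, with $q$ an invertible
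junction matrix, preserves the ratio of determinants in $Ze^{-F}$. It also
preserves the positivity of $\re A$ and $\re U$, the form of $A^\sharp$, and
the relations $U\eta^{-1}U=\eta$ and $\cE R=\frac12U^{-1}$. As in the balanced
polar decomposition of Ref.~\cite{AEK}, write $U=C^{1/2}(1+i\Theta)C^{1/2}$
with $C=\re U$ and $\Theta$ Hermitian. The choice
$q=C^{-1/2}(1+\Theta^2)^{-1/4}$ makes $U$ unitary. The new $\eta$ is Hermitian
and obeys $\eta^2=U\eta^{-2}U^\dagger$, so
$|\eta|^{-1/2}U|\eta|^{-1/2}=U$. A second congruence, with $q=|\eta|^{-1/2}$,
therefore keeps $U$ and makes $\eta$ unitary as well. The combined $q$ is
continuous in $U$, and equals 1 if $U$ was unitary from the start.

In this frame the solution obeys a maximum principle: \emph{for every unitary
junction matrix $U'$,}
\begin{equation}\label{max}
\bigl|\det[1+R(U'-U)]\bigr|\le1 .
\end{equation}
To prove it, let $\delta=U'-U$, and let $C$ again denote $\re U$, which now
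commutes with $U$. Put $\delta_\zeta=C^\zeta\delta C^{-\zeta}$ and
$\varphi(\zeta)=\det(1+R\delta_\zeta)$. By Eq.~(\ref{R}) and the unitarity of
$U$ and $U'$,
\begin{equation}\label{linear}
2\re\tr R\delta_\zeta=\re\tr U^\dagger\delta=-\tfrac12\|\delta\|_2^2
\end{equation}
for every complex $\zeta$. Next,
$\re R=R^\dagger(C+\re A^\sharp)R=R(C+\re A^\sharp)R^\dagger$ gives
\begin{equation}\label{ward}
\cE(R^\dagger CR)\le\tfrac12C,\qquad \cE(RCR^\dagger)\le\tfrac12C .
\end{equation}
For $\zeta=-\frac12+i\xi$ with $\xi$ real, $\varphi=\det(1+x)$ with
$x=C^{1/2}RC^{-1/2}\delta_{i\xi}$. For $\zeta=\frac12+i\xi$ the same holds with
$x=\delta_{i\xi}C^{-1/2}RC^{1/2}$. In both cases $\tr x=\tr R\delta_\zeta$, and
Eq.~(\ref{ward}) gives $\|x\|_2^2\le\frac12\|\delta\|_2^2$. Applying
$\ln z\le z-1$ to the eigenvalues of $(1+x)^\dagger(1+x)$, we have
\begin{equation}\label{logdet}
\ln|\det(1+x)|^2\le2\re\tr x+\|x\|_2^2 .
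\end{equation}
Hence $|\varphi|\le1$ on both lines. The function $\varphi$ is holomorphic and
bounded between them, so the three-lines theorem gives $|\varphi(0)|\le1$,
which is Eq.~(\ref{max}).

If $U'$ also satisfies $U'\eta U'=\eta$, then
$|\det(\eta A^{-1}\eta+U')|=|\det(A+U')/\det A|$, and likewise for $U$.
Therefore
\begin{equation}\label{square}
\bigl|\det[1+R(U'-U)]\bigr|=\left|\frac{\det(A+U')}{\det(A+U)}\right|^2 .
\end{equation}
Let a hat denote the doubling of \emph{components} by the transpose, as in
$\hat A=A\oplus A^T$. The triple $(\hat A,\hat U,\hat\eta)$ has all the
properties just used. Take $B=\eta A$ in Eq.~(\ref{dual}). Conjugation by
$1\oplus\eta^T$ turns $B\oplus B^T$ into $\hat\eta\hat A$, and turns $Q$ into
another Hermitian unitary junction matrix $Q'$. With $U'=\hat\eta Q'$,
Eqs.~(\ref{ratio}), (\ref{dual}) and (\ref{square}) yield
\begin{equation}\label{integral}
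\bigl|\aver Ze^{-F}\bigr|\le\cD_p\int dQ\;
\bigl|\det[1+\hat R(\hat\eta Q'-\hat U)]\bigr|^{1/4}.
\end{equation}
The integrand is at most 1 by Eq.~(\ref{max}), and Eq.~(\ref{upper}) follows.

We now return to transport. Take two copies of the physical circuit,
$\cM_2=\cM\oplus\cM^\dagger$, with random part $S\oplus S^\dagger$. This is the
case $p=2$, with $\eta\oplus(-\eta)$ in place of $\eta$. Close the normal
electrodes by a matrix $\Lambda$ which couples the copies:
\[
\Lambda=\begin{pmatrix}0&Y\\ \lambda X&0\end{pmatrix},\qquad
M_\lambda=M_2+c_2\Lambda(1-a_2\Lambda)^{-1}b_2,\qquad|\lambda|\le1 .
\]
Since $\|\cM_2\|\le r$ and $\|\Lambda\|\le1$, we have $\|M_\lambda\|\le r$.
Denote the solution, determinant and action for $M_\lambda$ by
$\Sigma_\lambda$, $Z_\lambda$ and $F_\lambda$. Evaluating
$\det[1-\cM_2(\Lambda\oplus S\oplus S^\dagger)]$ by Schur complements, in the
two possible orders, gives
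\begin{equation}\label{gen}
Z_\lambda\det(1-a_2\Lambda)=|Z|^2\det(1-\lambda XsYs^\dagger).
\end{equation}
The circuit values are generated in the same way, with $\lambda$ as a counting
field:
\begin{equation}\label{Phi}
\Phi(\lambda)=F_\lambda+\tr\ln(1-a_2\Lambda)
=\Phi(0)-\sum_{j\ge1}\frac{\lambda^j}j\,\cT_j^c .
\end{equation}

We check that this agrees with Eq.~(\ref{value}). At $\lambda=0$ the matrix
$M_\lambda$ is upper triangular in the copies, and the iteration above
preserves that form. Hence
$\Sigma_0=\left(\begin{smallmatrix}\Sigma&v\\0&\Sigma^\dagger\end{smallmatrix}\right)$
with $v$ even, and $\Phi(0)=2\re F$. The off-diagonal block of
$[1-\cM_2(\Lambda\oplus\Sigma_0)]^{-1}\cM_2$ is $\cG(Y\oplus v)\cG^\dagger$, so
the off-diagonal block of Eq.~(\ref{circuit}) is Eq.~(\ref{kinetic}). That
linear equation has only one solution, since a null vector would produce a
second $\Sigma_0$ in the unit ball. Finally,
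$\Phi=\tr\ln[1-\cM_2(\Lambda\oplus\Sigma_\lambda)]
-\frac12\tr\ln(1-\Sigma_\lambda^2)$ is stationary in $\Sigma_\lambda$. Only
$\Lambda$ need be differentiated, and $-\Phi'(0)$ is the trace in
Eq.~(\ref{value}).

The function $h(\lambda)=\ln Z_\lambda-F_\lambda$ is holomorphic in a
neighborhood of the closed unit disc. By Eqs.~(\ref{gen}) and (\ref{Phi}), its
Taylor coefficients are $h_0=2\re(\ln Z-F)$ and $h_j=-(\cT_j-\cT_j^c)/j$. The
matrix $M_\lambda\oplus M_\lambda^\dagger$ has $p=4$, determinant
$|Z_\lambda|^2$ and action $2\re F_\lambda$. Equation~(\ref{upper}) thus gives
\begin{equation}\label{second}
\aver{e^{2\re h(\lambda)}}\le\cD_4\qquad(|\lambda|\le1).
\end{equation}
We extract the coefficients by the Borel-Carath\'eodory argument. Let $\oint$
be the mean over $\lambda=e^{i\theta}$, and let
$\rho=1+\cos(j\theta+\arg h_j)$, so that $0\le\rho\le2$ and $\oint\rho=1$. For
each sample, Jensen's inequality gives
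\[
2h_0+|h_j|=\oint2\rho\re h\le\ln\oint\rho\,e^{2\re h}
\le\ln\Bigl(2\oint e^{2\re h}\Bigr).
\]
Averaging, and using Jensen's inequality once more with Eq.~(\ref{second}), we
obtain
\begin{equation}\label{general}
\frac1j\aver{\,|\cT_j-\cT_j^c|\,}\le\cB-4\re\aver{\ln Z-F}
\end{equation}
for every $\cM$ of norm less than 1. If $\cM$ is quaternionic, the right side
is at most $\cB$ by Eq.~(\ref{lower}). This proves Eq.~(\ref{main}).

Next we remove the absorption. The exact $s$ is a bounded rational function of
$r$, so it converges as $r\to1$. Since $\cB$ does not depend on $r$,
Eq.~(\ref{main}) holds at $r=1$ for any limit point of $\cT_j^c$. More can be
said for the circuits of Ref.~\cite{Argaman}, in which $\cM$ is a direct sum of
unitary blocks, one for each lead joining two nodes. We may assume that every
junction is linked to a normal electrode by a chain of transmitting leads and
junctions, because the others do not affect $s$. We show that \emph{at the
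Fermi level and $r=1$, Eqs.~(\ref{circuit}) and (\ref{kinetic}) have exactly
one solution with all $|f_k|\le1$, and it is the limit of the solutions with
$r<1$.} The conductances in Eq.~(\ref{main}) are then precisely those of
Ref.~\cite{Argaman}.

For $r<1$, Eqs.~(\ref{max}) and (\ref{square}) with $U'=1$ give $F\ge0$, and
hence $\det(1-M\Sigma)\ge1$. Any limit point of $\Sigma$ therefore solves
Eq.~(\ref{circuit}) at $r=1$. Now take any solution at $r=1$ with
$|f_k|\le1$, and define $R$ by the last expression in Eq.~(\ref{R}). The matrix
$U$ is unitary, and $\re U$ is the scalar $C_k=(1-|f_k|^2)/(1+|f_k|^2)$ on
junction $k$. By continuity in $M$, the identity preceding Eq.~(\ref{ward})
becomes
\[
\re R-RCR^\dagger=\tfrac14\,\Xi\,(1-M^\sharp M^{\sharp\dagger})\,\Xi^\dagger,
\qquad \Xi=(1+\Sigma)(1-M^\sharp\Sigma)^{-1}.
\]
Put $\Pi_{km}=\|R_{km}\|_2^2/(2N_k)$. The trace over junction $k$ gives
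$\sum_m\Pi_{km}C_m\le C_k$, with strict inequality if $k$ is next to a normal
electrode. Moreover $\Pi_{km}>0$ for neighboring junctions. Otherwise $R$, and
with it $M$, would be block triangular on their common lead, and a block
triangular unitary matrix does not transmit. Thus $C_k=0$ would spread along a
chain to a junction where the inequality is strict, which is impossible. So
all $|f_k|<1$. The matrix $\Pi_{km}C_m/C_k$ describes a random walk which
can escape from every starting point, so $\Pi$ has spectral radius less than 1.
The vector $y=(1-\Pi)^{-1}(1,\dots,1)^T$ is positive, and
$\Pi y\le(1-\kappa)y$ with $\kappa=1/\max_ky_k$.

On a lead between two junctions $RCR^\dagger=\re R=R^\dagger CR$. The trace
over one of its ends gives $\|R_{km}\|_2=\|R_{mk}\|_2$. Since a Hermitian
quaternion is a scalar, we arrive at
\begin{equation}\label{strict}
\cE(R^\dagger yR)\le\tfrac12(1-\kappa)\,y,\qquad
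\cE(RyR^\dagger)\le\tfrac12(1-\kappa)\,y .
\end{equation}
These inequalities also hold for direct sums of $R$ with its adjoint, transpose
and complex conjugate. As $y$ commutes with every junction matrix $\delta$, they
imply $\|y^{1/2}R\delta y^{-1/2}\|_2^2\le\frac12(1-\kappa)\|\delta\|_2^2$.
There are two consequences. First, Eqs.~(\ref{linear}) and (\ref{logdet})
sharpen Eq.~(\ref{max}) to
\begin{equation}\label{gauss}
\bigl|\det[1+R(U'-U)]\bigr|^2\le\exp\bigl(-\tfrac12\kappa\|U'-U\|_2^2\bigr).
\end{equation}
By Eqs.~(\ref{ratio}) and (\ref{square}), continued to $r=1$, two different
solutions would each have a larger action than the other. Hence $\Sigma$ is
unique. Second, the Cauchy-Schwarz inequality gives
$|\tr R\delta R\delta'|\le\frac12(1-\kappa)\|\delta\|_2\|\delta'\|_2$. The
linearization of Eq.~(\ref{R}), which is
$\delta\mapsto\frac12U^\dagger\delta U^\dagger-\cE(R\delta R)$, is therefore
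injective. So is that of Eq.~(\ref{circuit}), for one copy or for
$M\oplus M^\dagger$. In the latter case its off-diagonal block is the
homogeneous part of Eq.~(\ref{kinetic}). Hence $v$ is unique and continuous at
$r=1$, as claimed.

The same estimate shows that \emph{if every mode of such a circuit is replaced
by $d$ identical modes, with COE matrices of size $dN_k$, then
$\aver{|g_{lm}-g_{lm}^c|}$ stays bounded as $d\to\infty$.} Multiply $X$ and $Y$
by a small constant $\nu$, and take $r$ close to 1. Then $M_\lambda$ is close
to the lossless $M\oplus M^\dagger$ for all $|\lambda|\le1$. By the implicit
function theorem $\Sigma_\lambda$ is close to $\Sigma\oplus\Sigma^\dagger$, so
$q$ is close to 1. Equations~(\ref{strict}) and (\ref{gauss}) therefore persist
with $\kappa/2$ in place of $\kappa$. None of these quantities depends on $d$,
whereas $\|U'-U\|_2^2$ is proportional to $d$. For $p=4$, the integrand of
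Eq.~(\ref{integral}) is thus bounded by a Gaussian of width $O(d^{-1/2})$ on a
compact manifold of dimension $64K$. The integral is $O(d^{-32K})$, which
cancels $\cD_4=O(d^{32K})$. Equation~(\ref{second}) then holds with a constant
independent of $d$ and $r$, and the argument following it bounds
$\nu^2\aver{|\cT_1-\cT_1^c|}$. This establishes the order of magnitude found
perturbatively in Ref.~\cite{CN}.

At finite temperature or voltage, $\cM$ depends on the excitation energy
$\epsilon$, through propagation in the leads and through the Andreev amplitudes
of the electrodes. We keep the $S_k$ independent of energy. (A dwell time may
be modeled by a closed stub, whose modes are then counted in $N_k$.) By
causality $\cM(\epsilon)$ is holomorphic and contractive for
${\rm Im}\,\epsilon>0$. By electron-hole symmetry it is quaternionic at
$\epsilon=i\omega$, though not at real $\epsilon\neq0$. Restore $r<1$, and call
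the right side of Eq.~(\ref{general}) $\ell(\epsilon)$. This function is
bounded and harmonic in the upper half plane. It is non-negative by
Eq.~(\ref{general}), and $\ell(i\omega)\le\cB$ by Eq.~(\ref{lower}). Poisson's
formula gives, for every $\omega>0$,
\begin{equation}\label{energy}
\int\frac{d\epsilon}\pi\frac\omega{\epsilon^2+\omega^2}
\aver{\,|\cT_1-\cT_1^c|\,}
\le\int\frac{d\epsilon}\pi\frac{\omega\,\ell(\epsilon)}{\epsilon^2+\omega^2}
=\ell(i\omega)\le\cB .
\end{equation}
The contractions $X$ and $Y$ may depend on $\epsilon$ here.

It remains to bound each thermal weight by a Lorentzian. With
$x=\epsilon/k_BT$, the linear electrical and heat conductances are averages of
$g_{lm}(\epsilon)$ with the respective weights
\[
\frac1{4\cosh^2(x/2)}\le\frac1{x^2+4},\qquad
\frac{3x^2}{4\pi^2\cosh^2(x/2)}\le\frac{36}{\pi^2(x^2+12)} .
\]
Beyond linear response, the electrical current from electrode $l$ is
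$(e/h)\int d\epsilon\,\tr\eta P_l(Y-sYs^\dagger)$. The energy current has
$\epsilon$ in place of $e\eta$. Here $Y(\epsilon)$ is the diagonal matrix of
incoming occupations, minus the common equilibrium occupation of the
superconductors. If all the $|eV_m|$ and $k_BT_m$ are at most $E$, then
$\|Y\|\le\min(1,e^{1-x})$, where now $x=|\epsilon|/E$. It follows that
$\|Y\|\le2/(1+x^2)$ and $x\|Y\|\le5/(1+x^2)$, and Eq.~(\ref{energy}) applies
with $\omega=E$. The resulting bounds are collected in Table~\ref{tab}. They
hold for every $r<1$, and hence at $r=1$ for any limit point of the
circuit-theory values.

Two examples indicate the scope of the result. First, join a normal electrode
to a superconductor by $K+1$ ideal leads in series, each with $W$ modes. This
is the model of a diffusive wire used in Ref.~\cite{Argaman}. The spectral
angles are equally spaced, and Eq.~(\ref{main}) gives
\[
\aver{\left|\,g-\frac{W}{(K+1)\cos^2[\pi/(4K+4)]}\right|}
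\le16K\ln\Bigl(1+\frac{2W}5\Bigr).
\]
The limits of many modes and many junctions may therefore be taken together,
provided that $K^2\ln W\ll W$. Second, place $K$ junctions in parallel between
two normal electrodes, each with $W$ ideal modes on either side. Then
$\aver g=KW^2/(2W+1)$ \cite{BM} and $g^c=KW/2$, so the error is at least $K/6$.
No bound valid for all circuits can grow more slowly than the number of
junctions.

In summary, the circuit theory of Andreev conductance describes individual
samples, with an additive error whose mean is at most logarithmic in the size of
each junction. Opaque barriers, frustrated phases, complicated geometries and
finite bias cannot spoil this estimate, and the relative error is small
whenever the conductance is large compared with $\sum_k\ln(1+N_k)$. The
numerical constant in Eq.~(\ref{main}) has not been optimized, and away from
the Fermi level we have bounded energy integrals rather than values at a single
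energy. Whether the logarithm can be removed uniformly over all circuits
remains open.

\begin{table}[h]
\begin{tabular}{l|c}
quantity & bound on the mean absolute error\\ \hline
electrical or heat conductance, $T\to0$ & $\cB/2$\\
the same, for a fixed circuit widened $d$ times\quad & $O(1)$ as $d\to\infty$\\
electrical conductance, any $T$ & $\pi\cB/4$\\
heat conductance at zero voltage, any $T$ & $3\sqrt3\,\cB/\pi$\\
electrical current, $|eV_m|,\,k_BT_m\le E$ & $2\pi\cB\,|e|E/h$\\
energy current, $|eV_m|,\,k_BT_m\le E$ & $5\pi\cB\,E^2/h$
\end{tabular}
\caption{\label{tab}Deviations from circuit theory, with
$\cB\le32\sum_k\ln(1+N_k/5)$. Conductances are in units of their quanta. Only
the constant in the second line depends on details of the circuit other than
the $N_k$.}
\end{table}

\begin{thebibliography}{99}
\bibitem{action} A lossless mode of transmission $T_j=4\tau^2/(1+\tau^2)^2$
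between junctions $k$ and $m$ has $A=i\tau\sigma_x\eta$, where $\sigma_x$
exchanges its ends. With $\check G=\eta U$, so that $\check G^2=1$, it
contributes a factor $\det[(1+\tau^2\check G_k\check G_m)/(1+\tau^2)]$ to
$e^F$. The logarithm of this factor is
$\frac12\tr\ln[1+\frac14T_j(\check G_k\check G_m+\check G_m\check G_k-2)]$,
the connector action in Eq.~(10) of Ref.~\cite{CN}.
\end{thebibliography}

\end{document}
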